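\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\defterm}{\textbf}
\DeclareMathOperator{\IPF}{IPF}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\spot}{spot}
\DeclareMathOperator{\disp}{disp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Celano, Elder, Hadaway, Harris, Martin, Priestley, and Udell that the Foata bijection preserves the $\ell$-interval parking functions of length $n$ if $\ell\leq2$ or $\ell\geq n-2$, and that inversions and major index fail to be equidistributed on them otherwise.
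First, we factor the Foata bijection into sylvester moves, which reduces every case to one lemma about two consecutive cars.
Second, we obtain a stronger conclusion when $\ell\leq2$: the Foata bijection does not change the spot of any car.
\end{abstract}

\subjclass{Primary 05A05; Secondary 05A15, 05A19}
\keywords{Parking function, $\ell$-interval parking function, Foata bijection, sylvester congruence, inversion, major index, displacement}

\title{$\ell$-Interval Parking Functions:\\ a short proof of Foata invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note is the effect of Foata's bijection on parking functions with bounded displacement.
In the model of Konheim and Weiss \cite{KW}, $n$ cars enter a one-way street in turn, and each takes the first vacant spot at or after the one it prefers.
The list of preferences is a \defterm{parking function} if the cars fill spots $1,\dots,n$.
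It is an \defterm{$\ell$-interval parking function} if, in addition, no car ends up more than $\ell$ spots beyond its preference.
The set $\IPF_n(\ell)$ of such lists was introduced by Aguilar-Fraga et al.~\cite{AF}, and its structure for $\ell=1$ was determined by Bradt et al.~\cite{Bradt}.

Foata's bijection $F$ rearranges a word so that its major index becomes its inversion number \cite{Foata}.
Rearranging the cars can increase their displacements, so there is no evident reason for $F$ to preserve $\IPF_n(\ell)$.
Celano et al.~\cite[Theorem~3.1]{CEH} proved that it does so when $\ell\leq2$ or $\ell\geq n-2$, and that for every other $\ell$ the two statistics have different distributions.
Their proof follows the cars through the cyclic shifts that define $F$, using three preliminary results on rearrangements and separate arguments for $\ell=1$, $\ell=2$, and $\ell=n-2$.
More recently, Sombhatta \cite{Som} showed that, on a class of parking functions containing $\IPF_n(1)$, the map $F$ never reorders two cars of the same prime component. That class does not contain $\IPF_n(2)$ when $n\geq3$.

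In Section~\ref{sec:main}, we reprove the whole theorem by exchanging two consecutive cars at a time.
The map $F$ exchanges preferences $a<b$ only when some later car has a preference $x$ with $a\leq x<b$.
Such an exchange affects the parking process only if the two cars compete for a spot, and then the later car finds $x$, $x+1$, and $x+2$ all taken.
This cannot happen when $\ell\leq2$.
The only result that we use without proof is Foata's theorem on words.

The argument draws on earlier work in the following ways.
The exchanges just described are the sylvester relations of Hivert, Novelli, and Thibon \cite{HNT}.
It is known that $F$ preserves the sylvester class of a permutation; see \cite[Remark~6.17]{Nunge} and the work of Bj\"orner and Wachs \cite{BW} on linear extensions of forests.
Exchanging consecutive cars is the standard way to prove Peterson's theorem on linear probing \cite[Section~6.4]{Knuth}, and it also underlies \cite[Lemma~3.4 and Proposition~3.5]{CEH}.
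The obstruction formed by three full spots occurs in one case of the proof of \cite[Proposition~3.10]{CEH}.
Our contribution is to apply it to a single sylvester relation. There it is symmetric in the two cars and shows that no car changes spots, so the two hardest cases, $\ell=1$ and $\ell=2$, follow together in a few lines.
For $3\leq\ell\leq n-3$, we compare the same coefficient as \cite[Proposition~3.8]{CEH} and use a variant of the example given there, but one injection replaces the explicit description of the two sets being counted.

In Section~\ref{sec:spots}, we record what the proof says about where the cars park. Section~\ref{sec:problems} poses two questions.

\section{Background}

We write $\N$ for the positive integers and $[n]$ for $\{1,\dots,n\}$. A \defterm{word} of length $n$ is an element $w=w_1\cdots w_n$ of $\N^n$.

\subsection{Parking functions and displacement}

It is convenient to give the street a spot for every positive integer, so that every word $w$ can be parked: for $i=1,\dots,n$ in order, the $i$th car takes the least vacant spot $\spot_w(i)\geq w_i$.
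When we rearrange a word, we think of each car as moving along with its preference.

\begin{definition}
The \defterm{displacement} of the $i$th car is $\disp_w(i)=\spot_w(i)-w_i$.
A word $p\in\N^n$ is a \defterm{parking function} if its cars occupy exactly the spots in $[n]$, in which case $\spot_p=\spot_p(1)\cdots\spot_p(n)$ is its \defterm{spot permutation}.
The set $\IPF_n(\ell)$ consists of the parking functions of length $n$ whose displacements are all at most $\ell$.
\end{definition}

\begin{example}\label{ex:park}
The word $p=14241$ has $\spot_p=14253$ and displacements $0,0,0,1,2$, so $p\in\IPF_5(2)$.
\end{example}

Each spot that a car tries without success holds an earlier car. Hence
\begin{equation}\label{eq:bound}
\disp_w(i)\leq i-1.
\end{equation}

\subsection{Word statistics and sylvester moves}

The \defterm{inversion number} $\inv(w)$ counts the pairs $i<j$ with $w_i>w_j$.
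A \defterm{descent} of $w$ is an index $i$ with $w_i>w_{i+1}$, and the \defterm{major index} $\maj(w)$ is the sum of the descents.

\begin{definition}[\cite{HNT}]
A \defterm{sylvester move} exchanges two adjacent letters $a$ and $b$, in either direction, provided that some letter $x$ to the right of both satisfies $a\leq x<b$:
\[
\cdots ab\cdots x\cdots\quad\longleftrightarrow\quad\cdots ba\cdots x\cdots.
\]
We call $x$ a \defterm{witness} for the move.
\end{definition}

\section{Foata invariance and equidistribution}\label{sec:main}

This section proves the following theorem. The equivalence of (a), (c), and (d) is \cite[Theorem~3.1]{CEH}, together with the classical case $\ell=0$. Condition (b) is the addition that shortens the proof.

\begin{theorem}\label{thm:main}
For $0\leq\ell<n$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\ell\leq2$ or $\ell\geq n-2$.
\item The set $\IPF_n(\ell)$ is closed under sylvester moves.
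\item The Foata transform maps $\IPF_n(\ell)$ bijectively onto itself.
\item $\displaystyle\sum_{p\in\IPF_n(\ell)}t^{\inv(p)}=\sum_{p\in\IPF_n(\ell)}t^{\maj(p)}$.
\end{enumerate}
\end{theorem}

We prove a cycle of implications, as follows.
\begin{itemize}
\item (b)$\Rightarrow$(c)$\Rightarrow$(d): Corollary~\ref{cor:closed}
\item (a)$\Rightarrow$(b): Proposition~\ref{prop:positive}
\item (d)$\Rightarrow$(a): Proposition~\ref{prop:negative}
\end{itemize}

\subsection{The Foata transform via sylvester moves}

\begin{definition}[\cite{Foata}]
The \defterm{Foata transform} $F$ fixes every word of length $1$. For a nonempty word $w$ and a letter $x$, the word $F(wx)$ is obtained from $F(w)$ in three steps. Say that a letter has \defterm{low} type if it is at most $x$, and \defterm{high} type otherwise.
\begin{itemize}
\item Cut $F(w)$ into \defterm{segments}, by cutting after every letter of the same type as the last letter of $F(w)$.
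\item Move the last letter of each segment to the front of that segment.
\item Append $x$.
\end{itemize}
\end{definition}

Foata's theorem \cite{Foata} states that $F$ is a bijection $\N^n\to\N^n$ for every $n$, and that $\inv(F(w))=\maj(w)$.

\begin{lemma}\label{lem:foata}
Every word $w$ can be turned into $F(w)$ by a sequence of sylvester moves.
\end{lemma}

\begin{proof}
We induct on the length, the case of one letter being trivial.
The moves that turn $w$ into $F(w)$ also turn $wx$ into $F(w)x$.
The last letter of a segment differs in type from all the other letters of that segment.
It therefore reaches the front by adjacent exchanges of a low letter with a high letter, and the final $x$ is a witness for each of these.
\end{proof}

\begin{example}[Continuing Example~\ref{ex:park}]
The transforms of the prefixes of $p=14241$ are $1$, $14$, $412$, $4124$, and $42141$. The corresponding moves, with witnesses in bold, are
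\[
\underline{14}\,\mathbf{2}41\to41241\qquad\text{and}\qquad4\,\underline{12}\,4\mathbf{1}\to42141=F(p).
\]
\end{example}

\begin{corollary}\label{cor:closed}
If a finite set $W\subseteq\N^n$ is closed under sylvester moves, then $F$ maps $W$ bijectively onto itself. Whenever $F$ does so, $\inv$ and $\maj$ are equidistributed on $W$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:foata} gives $F(W)\subseteq W$, and $F$ is injective. The second claim holds because $\inv(F(w))=\maj(w)$.
\end{proof}

\subsection{Exchanging two cars}

\begin{lemma}[Two-Car Lemma]\label{lem:two}
Suppose that two consecutive cars, arriving in either order, prefer spots $a<b$. Let $s<s'$ be the first two spots at or after $a$ that are vacant just before the pair arrives.
\begin{enumerate}[(1)]
\item If $b>s$, then each of the two cars gets the same spot in both orders.
\item If $b\leq s$, then whichever car comes first takes $s$, and the other takes $s'$. In this case we say that the cars \defterm{compete}.
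\end{enumerate}
Consequently, exchanging the two cars changes the spot of no other car, and takes parking functions to parking functions.
\end{lemma}

\begin{proof}
If $b>s$, then the car preferring $b$ tries only spots after $s$, and the other car takes $s$, so neither affects the other.
If $b\leq s$, then $s$ and $s'$ are also the first two vacant spots at or after $b$.
In each case, the pair fills the same two spots in both orders, so the later cars see no difference.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In both proofs below, $s$ and $s'$ are as in Lemma~\ref{lem:two}.

\begin{proposition}\label{prop:positive}
If $\ell\leq2$ or $\ell\geq n-2$, then $\IPF_n(\ell)$ is closed under sylvester moves. If $\ell\leq2$, then these moves do not change the spot of any car.
\end{proposition}

\begin{proof}
Apply to $p\in\IPF_n(\ell)$ a sylvester move that exchanges $a<b$ and has witness $x$.
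By Lemma~\ref{lem:two}, the result is a parking function, and only the two exchanged cars can change spots.
Neither of them is last, so by \eqref{eq:bound} their new displacements are at most $n-2$. This settles the case $\ell\geq n-2$.

If they do change spots, then they compete, so all spots from $a$ to $s'$ are full when the witness arrives. Since
\[
a\leq x<b\leq s<s',
\]
these spots include $x$, $x+1$, and $x+2$. The witness then has displacement at least $3$ in $p$, which is impossible when $\ell\leq2$.
\end{proof}

\begin{proposition}\label{prop:negative}
If $3\leq\ell\leq n-3$, then $\IPF_n(\ell)$ has fewer elements with $\maj=1$ than with $\inv=1$.
\end{proposition}

\begin{proof}
First, $\IPF_n(\ell)$ is closed under replacing adjacent letters $ba$ by $ab$ when $a<b$.
Indeed, by Lemma~\ref{lem:two}, no displacement changes unless the two cars compete. If they do, their new displacements $s-a$ and $s'-b$ are both less than the old displacement $s'-a$ of the car preferring $a$.

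A word with $\maj=1$ is a letter $b$ followed by a weakly increasing word that starts with a letter less than $b$.
Write it as $b\,u\,a\,v$, where $a$ is its last letter less than $b$ and the words $u,v$ may be empty. Define
\[
\theta(b\,u\,a\,v)=u\,b\,a\,v.
\]
The only inversion of the image is the displayed pair $ba$. Moving the larger letter of this inversion to the front recovers the original word, so $\theta$ is injective.
Since $\theta$ slides $b$ to the right past smaller letters, it sends elements of $\IPF_n(\ell)$ with $\maj=1$ to elements of $\IPF_n(\ell)$ with $\inv=1$.

It remains to find an element that is missed. Let
\[
u=\underbrace{1\cdots1}_{\ell+1},\qquad v=(\ell+4)(\ell+5)\cdots n,
\]
where $v$ is empty if $n=\ell+3$, and note that $4\leq\ell+1$.
The word $u\,4\,3\,v$ has one inversion. Its $i$th car parks in spot $i$, and its displacements are $0,1,\dots,\ell,\ \ell-2,\ \ell,\ 0,\dots,0$, so it lies in $\IPF_n(\ell)$.
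Its only preimage under $\theta$ is $4\,u\,3\,v$.
In that word the first car takes one of the spots $1,\dots,\ell+1$, which forces the last car of $u$ into spot $\ell+2$. That car has displacement $\ell+1$, so $4\,u\,3\,v\notin\IPF_n(\ell)$.
\end{proof}

Thus the coefficients of $t^1$ in (d) differ whenever (a) fails, and Theorem~\ref{thm:main} is proved.

\section{The Foata transform and the spot permutation}\label{sec:spots}

Celano et al.~\cite[Problem~6.2]{CEH} ask how $F$ affects the outcome of a parking function. For $\ell\leq2$, the proof above gives a complete answer.

\begin{corollary}\label{cor:spots}
If $p\in\IPF_n(2)$, then every car parks in the same spot in $F(p)$ as in $p$. Hence, for $\ell\leq2$ and commuting indeterminates $z_{a,s}$,
\[
\sum_{p\in\IPF_n(\ell)}t^{\inv(p)}\prod_{i=1}^n z_{p_i,\spot_p(i)}
=\sum_{p\in\IPF_n(\ell)}t^{\maj(p)}\prod_{i=1}^n z_{p_i,\spot_p(i)}.
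\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:positive} to each of the moves in the proof of Lemma~\ref{lem:foata}. The product is therefore the same for $p$ and $F(p)$, and the identity follows from Theorem~\ref{thm:main}(c).
\end{proof}

We also recover \cite[Conjecture~6.3]{CEH}, which was first proved by Sombhatta \cite{Som}, for a larger class of parking functions. The comparison of inversions in the proof is from \cite[Section~2.3]{CEH}, and the observation about cuts appears in \cite[Section~4]{Som}.

\begin{corollary}
If $p\in\IPF_n(1)$, then $\spot_{F(p)}=F(\spot_p)$.
\end{corollary}

\begin{proof}
Let $i<j$. If $p_i\leq p_j$, then $\spot_p(i)<\spot_p(j)$, because the spots from $p_i$ to $\spot_p(i)$ are full when the $j$th car arrives.
If $p_i>p_j$, then $\spot_p(j)\leq p_j+1\leq p_i\leq\spot_p(i)$.
So $p$ and $\spot_p$ have their inversions at the same pairs of positions.
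These pairs determine all the cuts made by $F$, so $F$ permutes the positions of the two words in the same way.
By Corollary~\ref{cor:spots}, this permutation takes $\spot_p$ to $\spot_{F(p)}$.
\end{proof}

\section{Further Problems}\label{sec:problems}

Two words are connected by sylvester moves exactly when inserting their letters from right to left produces the same binary search tree \cite{HNT}.
By Theorem~\ref{thm:main}, this tree determines whether a word lies in $\IPF_n(2)$. This suggests a way to approach the structure theory requested in \cite[Problem~6.1]{CEH}.

\begin{problem}
Describe and count the binary search trees that arise from $\IPF_n(2)$.
\end{problem}

Proposition~\ref{prop:negative} compares only one coefficient of the two distributions.

\begin{problem}
Let $3\leq\ell\leq n-3$. Is it true for every $k$ that $\IPF_n(\ell)$ has at least as many elements with $\inv\leq k$ as with $\maj\leq k$?
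\end{problem}

\end{document}
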